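\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\hL}{\widehat L}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\ow}{\overline w}
\newcommand{\vep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

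\title{Effective dynamics on metastable time scales: a pathwise study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective dynamics is a closed diffusion meant to reproduce the motion of a reaction coordinate of a high-dimensional system. For metastable systems, the available pathwise error bounds grow exponentially in time and become void long before the first transition. We prove pathwise bounds which hold for all times. For a non-reversible elliptic diffusion and a nonlinear reaction coordinate with values in a torus, we construct a stationary coupling of the projected and the effective dynamics. Its error depends on the conditional Poincar\'e constant as in the finite-time theory. The prefactor is polynomial in the inverse temperature, although the relaxation time is exponential. The bound remains true conditionally on the reaction coordinate being near any given value, however unlikely. For a scalar coordinate on the line, we show that the usual synchronous coupling is already accurate for all times. Finally, we show that transition rates and mean exit times are reproduced with a relative error which does not depend on the barriers.
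\end{abstract}

\section{Introduction}

A molecular system is usually observed through a few collective variables, such as dihedral angles. The events of interest are transitions between metastable states, and the time between two of them is exponentially large in the inverse temperature. One builds a reduced model for the collective variables in order to reach this time scale, so this is the time scale on which the model should be justified.

Legoll and Leli\`evre~\cite{LL10} proposed to obtain such a model, the \emph{effective dynamics}, by taking conditional expectations at equilibrium. They bounded the error on time marginals, and observed numerically that residence times in the wells are accurately reproduced. The estimates on marginals were extended in~\cite{DLPSS,HNS}. Pathwise estimates were proved by Legoll, Leli\`evre and Olla~\cite{LLO} for reversible dynamics, by Leli\`evre and Zhang~\cite{LZ} for nonlinear vectorial reaction coordinates, and by Legoll, Leli\`evre and Sharma~\cite{LLS} for non-reversible dynamics. This theory now guides the design of collective variables that should preserve transition rates~\cite{SMC}. However, the pathwise estimates rest on Gronwall's lemma, and they do not reach the time scale of a transition.

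In this article we remove the restriction on the time horizon, without any assumption of convexity, reversibility or fast mixing for the effective dynamics.

\subsection{Central question}

Consider the stochastic differential equation (SDE)
\begin{equation}\label{eq:X}
dX_t=F(X_t)\,dt+\sqrt2\,\Sigma(X_t)\,dW_t
\end{equation}
in dimension $d$, with diffusion matrix $A=\Sigma\Sigma^T$, generator $L=F\cdot\nabla+A:\nabla^2$ and invariant probability measure $\mu$. Let $\xi$ be a reaction coordinate of dimension $k<d$. The \emph{projected dynamics} $Y_t=\xi(X_t)$ satisfies
\begin{equation}\label{eq:Y}
dY_t=L\xi(X_t)\,dt+\sqrt2\,\hS(X_t)\,dB_t,\qquad \hS:=(\nabla\xi\,A\,\nabla\xi^T)^{1/2},
\end{equation}
where $dB_t=(\hS^{-1}\nabla\xi\,\Sigma)(X_t)\,dW_t$ defines a $k$-dimensional Brownian motion. Write $\nu=\xi_\#\mu$ and $\mu_z=\mu(\cdot\,|\,\xi=z)$. The effective dynamics is
\begin{equation}\label{eq:Z}
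dZ_t=b(Z_t)\,dt+\sqrt2\,\sigma(Z_t)\,dB_t,\qquad b(z):=\int L\xi\,d\mu_z,\quad \sigma(z):=\Big(\int\hS^2\,d\mu_z\Big)^{1/2}.
\end{equation}
If $X_0\sim\mu$ and $Z_0=Y_0$, the results of~\cite{LLO,LZ,LLS} take the form
\begin{equation}\label{eq:known}
\E\Big[\sup_{t\in[0,T]}|Y_t-Z_t|^2\Big]\le Ce^{CT}\vep^2,\qquad \vep:=\frac{\kappa}{\alpha}+\frac{\lambda}{\sqrt\alpha}.
\end{equation}
Here $\alpha$ is the Poincar\'e constant of the measures $\mu_z$, while $\kappa$ and $\lambda$ measure the variation of $L\xi$ and $\hS$ along the level sets of $\xi$.

At inverse temperature $\beta$, a transition takes a time $T$ of order $e^{c\beta}$. For such $T$, estimate~\eqref{eq:known} is informative only if $\vep$ is doubly exponentially small in $\beta$. We therefore ask: ``\emph{Does the effective dynamics follow the reaction coordinate for all times, including during the rare events, when $\vep$ is only polynomially small?}''

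\subsection{Metastability and relative errors}\label{sec:toy}

A toy model shows what can be expected. Take two Markov chains on $\{0,1\}$ which flip at rates $r$ and $(1+\vep)r$, with $r$ very small. They cannot agree forever, since their jump frequencies differ. Couple them as follows. When they agree, they flip together at rate $r$, and the second flips alone at rate $\vep r$. When they disagree, they move independently. At equilibrium they then disagree with probability $\vep/(2+2\vep)$, whatever the value of $r$.

The natural goal is thus a coupling whose expected error is small on each time window, uniformly in the position of the window. The example also shows that one needs \emph{relative} errors. If we only knew that the error per unit time is at most $\vep$, multiplying by the relaxation time would give the useless bound $\vep/r$. For a diffusion, this suggests comparing the error made near a point $z$ with the density $\nu(z)$.

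\subsection{Main results}

We define $\kappa$ and $\lambda$ by a supremum over the level sets, see~\eqref{eq:kappa}, whereas~\eqref{eq:known} only requires an average with respect to $\nu$. Such an average does not see the barriers, and Remark~\ref{rem:necessary} shows that it cannot control transition rates.

\subsubsection{General reaction coordinate and general diffusion matrix}

Let $\xi$ take its values in a torus of side $\ell$ on which the effective coefficients and $\log\nu$ vary at unit scale. After a change of units, $\ell$ is the inverse temperature (Remark~\ref{rem:scaling}). The free energy $-\log\nu$ may have many wells, with barriers of order $\ell$. Our main result, Theorem~\ref{thm:main}, gives a coupling of the two stationary processes such that, for all $n\in\Z$, all $t\in[n,n+1]$ and \emph{every} point $z$,
\begin{equation}\label{eq:intro-main}
\E\Big[1\wedge\sup_{s\in[n,n+1]}|Y_s-Z_s|\ \Big|\ |Y_t-z|\le1\Big]\le C\,\ell^{4k+1}\,\vep .
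\end{equation}
The same bound holds without conditioning. The constant $C$ is independent of time, of $d$ and of the relaxation time. The conditioning event may have probability $e^{-c\ell}$. So, if $\ell^{4k+1}\vep$ is small, then on the rare occasions when $Y$ is at a saddle point, $Z$ is with high probability at the same saddle point at the same moment.

\subsubsection{Scalar coordinate and identity diffusion matrix}

For $\Sigma=\Id$ and $\xi(x)=x^1$ on $\R^d$, no new coupling is needed. If $b$ and $b'$ are bounded, the process $Z$ of~\cite{LLO,LLS}, which has the same noise and the same initial condition as $Y$, stays close to $Y$ for all times. The free energy enters the bound only through these two bounds and the variance of $\nu$ (Theorem~\ref{thm:scalar}).

\subsubsection{Transition rates and exit times}

Theorem~\ref{thm:rates} bounds the relative error on transition rates and mean exit times by a multiple of $(\kappa+\lambda)/\alpha$, with no factor depending on $\ell$. When $\lambda=0$ the constants are explicit, no bound on $b$ is needed, and the whole law of the exit time is controlled. Table~\ref{tab} collects the estimates.

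\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|l|}
\hline
&\textbf{Quantity}&\textbf{Bound}\\
\hline
\cite{LLO,LZ,LLS}&pathwise error on $[0,T]$&$Ce^{CT}\vep$\\
Theorem~\ref{thm:main}&pathwise error on any $[n,n+1]$, given any position&$C\ell^{4k+1}\vep$\\
Theorem~\ref{thm:scalar}&pathwise error on any $[t,t+1]$, same noise, $k=1$&$C(1+\Var\nu)\,\kappa/\alpha$\\
Theorem~\ref{thm:rates}&relative error on transition rates&$C(\kappa+\lambda)/\alpha$\\
\hline
\end{tabular}
\caption{Error bounds for the effective dynamics, in the regime where they are small.}\label{tab}
\end{table}

\subsection{Central ingredients of the proof}

To prove~\eqref{eq:intro-main}, we replace $Y$ by $Z$ one unit time interval after another. Each replacement makes a small error, which the effective dynamics then propagates. We estimate these two effects separately.

The error made near a point $z$ has expectation at most $C\vep\,\nu(z)$. We prove this by localizing the forward-backward martingale argument of Lyons and Zhang~\cite{LyZ}, which was brought to this subject in~\cite{LLO,LLS}.

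A displacement of size $h$ at the point $z$ has a total effect on the whole future of at most $C\ell^{3k+1}h/\nu(z)$. At a saddle point this is exponentially large, as it must be, but the factor $1/\nu(z)$ cancels the factor $\nu(z)$ above. This second estimate comes from two properties of the semigroup $P_t$ of~\eqref{eq:Z}:
\[
\operatorname*{osc}_{|y-z|\le1}P_1g(y)\le \frac{C}{\nu(z)}\,\|g-P_1g\|_{L^1(\nu)},
\qquad
\sum_{m\ge0}\|P_{m+1}-P_m\|_{L^1(\nu)\to L^1(\nu)}\le C\ell^{2k+1}.
\]
The sum is the delicate point, as $P_t$ is not self-adjoint. We show that its $m$-th term is at most $C\ell^{2k}/m$, so that the relaxation time only enters through its logarithm.

\subsection{Comparison with other works and outline of the article}

\begin{enumerate}[topsep=0pt,wide=0pt]
\item\emph{Estimates for the effective dynamics.} The pathwise bounds of~\cite{LLO,LZ,LLS} grow exponentially with $T$, unless $b$ is dissipative, which excludes multiple wells (see~\cite[Remark 2.8]{LLS}). The bound on the relative entropy of path measures in~\cite{HNS} grows linearly with $T$. The time-uniform entropy bounds in~\cite{LL10,DLPSS,HNS} concern one-time marginals, which coincide at equilibrium for any choice of $\xi$. To our knowledge, Theorems~\ref{thm:main} and~\ref{thm:scalar} are the first pathwise estimates for the effective dynamics which are informative on metastable time scales.

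\item\emph{Uniform-in-time approximation.} Time-uniform averaging results~\cite{CDGOS,SS,XZ} assume a contraction or mixing property of the limit, and their constants depend on its rate. The same is true of perturbation bounds for Markov chains such as~\cite{JM,RS}, whose telescoping argument we apply to functionals of the path. Berglund~\cite{Ber} obtains time-uniform bounds on the marginals of a metastable Markov chain reduced to finitely many states. It is known that the invariant law of a finite chain is stable under small relative perturbations, regardless of mixing~\cite{OC,TVW}. Theorem~\ref{thm:main} can be read as a statement of this kind for the trajectories of a process which is not Markovian. Comparing stationary processes through stationary couplings goes back to Ornstein, see~\cite{GNS}.

\item\emph{Transition rates.} For reversible dynamics, the errors on rates and eigenvalues are expressed in~\cite{ZHS,NKBC,ZS} in terms of committors and eigenfunctions of the full system. Theorem~\ref{thm:rates} uses the same Galerkin structure. It gives a priori bounds in terms of $\kappa$, $\lambda$ and $\alpha$, and does not require reversibility.
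\end{enumerate}

Section~\ref{sec:general} contains the main theorem and its proof. The scalar case is treated in Section~\ref{sec:scalar}, and transition rates in Section~\ref{sec:rates}.

\section{General reaction coordinate and general diffusion matrix}\label{sec:general}

We describe the setting in Section~\ref{sec:setup}, state the result in Section~\ref{sec:result} and prove it in Section~\ref{sec:proof}.

\subsection{Setup of the system}\label{sec:setup}

Write $|p|_A^2=p\cdot Ap$. The squared gradient of a function $v$ along the level sets of $\xi$ is
\[
\Gamma(v):=\min_{p\in\R^k}|\nabla v-\nabla\xi^Tp|_A^2\le|\nabla v|_A^2 .
\]
This is the quadratic form used in~\cite{LZ,LLS}. For vector-valued or matrix-valued $v$ we sum over the entries. Matrices carry the Frobenius norm.

\begin{assume}\label{ass:A}
In this section and in Section~\ref{sec:rates} we assume the following.
\begin{enumerate}[topsep=0pt,label=(A\arabic*)]
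\item\label{A1} (Regularity). The state space is a flat torus of dimension $d$, the coefficients $F$ and $\Sigma$ are smooth, and $A$ is positive definite. The map $\xi$ is smooth, takes its values in $\T:=(\R/\ell\Z)^k$, and $\nabla\xi\in\R^{k\times d}$ has rank $k$ everywhere.
\item\label{A2} (Poincar\'e inequality). There is $\alpha>0$ such that, for every $z$ and every smooth $v$,
\begin{equation}\label{eq:PI}
\Var_{\mu_z}(v)\le\frac1\alpha\int\Gamma(v)\,d\mu_z .
\end{equation}
\end{enumerate}
\end{assume}

By~\ref{A1}, the invariant measure $\mu$ is unique, $b$ and $\sigma$ are smooth, and $\nu$ has a smooth positive density, also denoted by $\nu$. We set
\begin{equation}\label{eq:kappa}
\kappa^2:=\sup_z\int\Gamma(L\xi)\,d\mu_z,\qquad \lambda^2:=\sup_z\int\Gamma(\hS)\,d\mu_z,\qquad \vep:=\frac\kappa\alpha+\frac\lambda{\sqrt\alpha}.
\end{equation}
The Dirichlet form is $\cE(v):=\int|\nabla v|_A^2\,d\mu=-\int v\,Lv\,d\mu$. Let $\hL=b\cdot\nabla+\sigma^2:\nabla^2$ be the generator of~\eqref{eq:Z}, and let $f:=L\xi-b(\xi)$. For a smooth function $\varphi$ on $\T$,
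\begin{equation}\label{eq:residual}
L(\varphi\circ\xi)-(\hL\varphi)\circ\xi=f\cdot\nabla\varphi(\xi)+\big(\hS^2-\sigma^2(\xi)\big):\nabla^2\varphi(\xi).
\end{equation}
The right hand side has zero mean under each $\mu_z$. In particular, $\nu$ is invariant for the effective dynamics.

We write $|y-z|$ for the distance on $\T$ and $\cB(z,r)$ for closed balls. Let $\Omega=C([0,1],\T)$. The $n$-th block of a path $Y$ is $Y^{[n]}:=(Y_{n+t})_{t\in[0,1]}\in\Omega$. For $\omega,\omega'\in\Omega$ we set
\[
w:=\frac1\nu,\qquad \ow(\omega):=\max_{t\in[0,1]}w(\omega_t),\qquad \Delta(\omega,\omega'):=1\wedge\max_{t\in[0,1]}|\omega_t-\omega_t'| .
\]

\subsection{Main result}\label{sec:result}

\begin{thm}\label{thm:main}
Suppose that~\ref{A1}--\ref{A2} hold, together with the following conditions.
\begin{enumerate}[topsep=0pt,label=(B\arabic*)]
\item\label{B1} The side $\ell\ge4$ is an integer and, for some $\Lambda\ge1$,
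\[
\Lambda^{-1}\Id\le\hS\le\Lambda\Id,\qquad |b|+|\nabla b|+|\nabla\sigma|+|\nabla\log\nu|\le\Lambda .
\]
\item\label{B2} $\vep\le1$.
\end{enumerate}
Then there is a coupling of the stationary diffusions $(X_t)_{t\in\R}$ and $(Z_t)_{t\in\R}$ with generators $L$ and $\hL$ which is invariant under integer time shifts and satisfies, with $Y=\xi(X)$,
\begin{equation}\label{eq:main}
\E\Big[\max\big\{\ow(Y^{[n]}),\ow(Z^{[n]})\big\}\,\Delta(Y^{[n]},Z^{[n]})\Big]\le C\,\ell^{4k+1}\,\vep\qquad\text{for all }n\in\Z .
\end{equation}
In particular, for all $n\in\Z$, $t\in[n,n+1]$ and $z\in\T$,
\begin{equation}\label{eq:main2}
\E\big[\Delta(Y^{[n]},Z^{[n]})\big]\le C\ell^{4k+1}\vep,\qquad
\E\big[\Delta(Y^{[n]},Z^{[n]})\,\big|\,Y_t\in\cB(z,1)\big]\le C\ell^{4k+1}\vep,
\end{equation}
and the same holds when conditioning on $Z_t\in\cB(z,1)$. The constant $C$ depends only on $k$ and $\Lambda$.
\end{thm}

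The proof is given in Section~\ref{sec:proof}.

\begin{rem}[The role of $\ell$]\label{rem:scaling}
Suppose that $\xi$ takes its values in the unit torus, that $\hS$ is bounded above and below, and that $|b|+|\nabla\sigma|+|\nabla\log\nu|=O(\beta)$ and $|\nabla b|=O(\beta^2)$, as is typical at a large inverse temperature $\beta$. Put $\ell=\lceil\beta\rceil$, and replace $\xi$ by $\ell\xi$ and $X_t$ by $X_{t/\ell^2}$. Then~\ref{B1} holds with $\Lambda$ independent of $\beta$. The constants $(\alpha,\kappa,\lambda)$ become $(\ell^{-2}\alpha,\ell^{-2}\kappa,\ell^{-1}\lambda)$, so $\vep$ is unchanged.

For example, let $x=(z,y)$, $\xi(x)=z$, $A=\mathrm{diag}(\Id_k,\delta^{-1}\Id_{d-k})$ and $F=(J-A)\nabla V$, where $J$ is a constant antisymmetric matrix and $V=\beta U(z)+\Phi(z,y)$ with $U$ and $\Phi$ smooth. Then $\mu\propto e^{-V}$, $\alpha\ge c/\delta$, $\kappa\le C/\sqrt\delta$ and $\lambda=0$. The error in~\eqref{eq:main2} is therefore $O(\beta^{4k+1}\sqrt\delta)$, for any $U$.
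\end{rem}

\begin{rem}[Metastable time scales]
For arbitrary times $t_1,\dots,t_m$, estimate~\eqref{eq:main2} gives
\[
\PP\big(|Y_{t_i}-Z_{t_i}|\ge1\text{ for some }i\big)\le Cm\,\ell^{4k+1}\vep .
\]
Consider a family of systems with $\ell\to\infty$ and $\ell^{4k+1}\vep\to0$, and any time scale $T_\ell$. Then $(Y_{tT_\ell}/\ell)_t$ and $(Z_{tT_\ell}/\ell)_t$ have the same finite-dimensional limits. If the latter converges to a Markov jump process between the wells, so does the former, with the same rates.
\end{rem}

\begin{rem}[Scope]
The coupling is obtained by duality. We do not claim that it is adapted, nor that the exponent $4k+1$ is optimal. The term $\lambda/\sqrt\alpha$ is inherited from~\eqref{eq:known}. As in that estimate, it does not tend to zero in the averaging limit when $\hS$ depends on the fast variables. Theorem~\ref{thm:rates} does not have this last limitation.
\end{rem}

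From now on, $C$ and $c$ denote positive constants which depend only on $k$ and $\Lambda$. The following lemma is a level-set version of estimates from~\cite{LZ,LLS}. It uses only Assumption~\ref{ass:A}.

\begin{lem}\label{lem:fibre}
For every $z$, every $\varphi\in L^2(\nu;\R^k)$ and every $v\in H^1(\mu)$,
\begin{gather}
\int|\hS-\sigma(z)|^2\,d\mu_z\le\frac{2\lambda^2}\alpha,\label{eq:sig}\\
\Big|\int\varphi(\xi)\cdot f\,v\,d\mu\Big|\le\frac\kappa\alpha\,\|\varphi\|_{L^2(\nu)}\,\cE(v)^{1/2}.\label{eq:H-1}
\end{gather}
If $\varphi$ is smooth and $X_0\sim\mu$, then
\begin{equation}\label{eq:LZ}
\E\Big[\sup_{t\le1}\Big|\int_0^t\varphi(Y_s)\cdot f(X_s)\,ds\Big|^2\Big]\le C\,\frac{\kappa^2}{\alpha^2}\,\|\varphi\|^2_{L^2(\nu)} .
\end{equation}
\end{lem}

\begin{proof}
Let $S=\int\hS\,d\mu_z$. Then $S^2\le\sigma^2$, hence $S\le\sigma$ and $\tr(\sigma S)\ge\tr S^2$. Therefore
\[
\int|\hS-\sigma|^2d\mu_z=2\tr\sigma^2-2\tr(\sigma S)\le2\int|\hS-S|^2d\mu_z,
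\]
and~\eqref{eq:sig} follows from~\eqref{eq:PI}. Since $f$ is centered under $\mu_z$, applying~\eqref{eq:PI} to both $f$ and $v$ gives
\[
\Big|\int f\,v\,d\mu_z\Big|\le\|f\|_{L^2(\mu_z)}\Var_{\mu_z}(v)^{1/2}\le\frac\kappa\alpha\Big(\int\Gamma(v)\,d\mu_z\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality in $z$ yields~\eqref{eq:H-1}.

Let $\phi=\varphi(\xi)\cdot f$, and let $L^\star$ be the adjoint of $L$ in $L^2(\mu)$, which generates the time-reversed process. As $\int\phi\,d\mu=0$, the equation $-\frac12(L+L^\star)v=\phi$ has a smooth solution. It satisfies $\cE(v)=\int\phi v\,d\mu$, so $\cE(v)^{1/2}\le\frac\kappa\alpha\|\varphi\|_{L^2(\nu)}$ by~\eqref{eq:H-1}. The processes
\[
M_t=v(X_t)-v(X_0)-\int_0^tLv(X_s)\,ds,\qquad M^\star_t=v(X_{1-t})-v(X_1)-\int_0^tL^\star v(X_{1-s})\,ds
\]
are martingales for the forward and the backward filtration respectively, with $\E M_1^2=\E(M_1^\star)^2=2\cE(v)$. Since $2\int_0^t\phi(X_s)\,ds=M_t+M_1^\star-M^\star_{1-t}$, Doob's inequality gives~\eqref{eq:LZ}.
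\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has four parts.
\begin{itemize}[topsep=0pt]
\item We bound the error made in one unit of time near each point, relative to the density at that point (Lemmas~\ref{lem:local} and~\ref{lem:cost}).
\item We prove the two properties of the effective semigroup announced in the introduction (Lemmas~\ref{lem:osc} and~\ref{lem:sum}).
\item We deduce how the law of a whole effective trajectory depends on its starting point (Lemma~\ref{lem:sens}).
\item We combine these estimates by telescoping, and pass to a stationary limit.
\end{itemize}
We often use the following consequences of~\ref{B1}:
\begin{equation}\label{eq:nu}
\nu(y)\le e^{\Lambda|y-z|}\nu(z),\qquad \nu\le C,\qquad c\,\nu(z)\le\nu(\cB(z,r))\le Ce^{Cr}\nu(z)\quad(r\ge1).
\end{equation}

\begin{lem}[Local relative error]\label{lem:local}
Let $X_0\sim\mu$, and let $Z$ solve~\eqref{eq:Z} with $Z_0=Y_0$ and the Brownian motion of~\eqref{eq:Y}. Let $V_z$ be the event that $Y$ or $Z$ visits $\cB(z,1)$ during $[0,1]$. Then, for every $z$,
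\[
\E\big[\Delta(Y^{[0]},Z^{[0]})\,\one_{V_z}\big]\le C\vep\,\nu(z).
\]
\end{lem}

\begin{proof}
If $\vep=0$ then $Y=Z$, so we assume that $\vep>0$. Note that $Y_t$ and $Z_t$ have law $\nu$ for all $t$. Fix $z$ and write $\cB_r=\cB(z,r)$. For an integer $r\ge1$, let $\chi_r:\T\to[0,1]$ be smooth, equal to $1$ on $\cB_r$ and to $0$ outside $\cB_{r+1}$, with first and second derivatives bounded by $C$. Visits always refer to the time interval $[0,1]$.

\emph{Step 1: probability of a visit.} By It\^o's formula,
\begin{align*}
\chi_r(Y_t)=\chi_r(Y_0)&+\int_0^t\big(b\cdot\nabla\chi_r(Y_s)+\hS^2(X_s):\nabla^2\chi_r(Y_s)\big)ds\\
&+\int_0^t\nabla\chi_r(Y_s)\cdot f(X_s)\,ds+\sqrt2\int_0^t\nabla\chi_r(Y_s)\cdot\hS(X_s)\,dB_s .
\end{align*}
The supremum over $t\le1$ of each of the four terms has second moment at most $C\nu(\cB_{r+1})$. This follows from stationarity for the first two, from~\eqref{eq:LZ} and~\ref{B2} for the third, and from Doob's inequality for the fourth. The same computation applies to $Z$, without the third term. Hence
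\begin{equation}\label{eq:visit}
\PP(Y\text{ or }Z\text{ visits }\cB_r)\le Ce^{Cr}\nu(z).
\end{equation}

\emph{Step 2: the error before leaving $\cB_r$.} Lift $Y$ and $Z$ to $\R^k$ with a common starting point, and set
\[
\theta_r=1\wedge\inf\{t\ge0:Y_t\notin\cB_r\},\qquad I_r=\sup_{t\le1}\Big|\int_0^t\chi_r(Y_s)f(X_s)\,ds\Big|,\qquad J_r=\sup_{t\le\theta_r}|Y_t-Z_t| .
\]
For $t\le\theta_r$ we have
\begin{align*}
Y_t-Z_t={}&\int_0^t\chi_r(Y_s)f(X_s)\,ds+\sqrt2\int_0^t\chi_r(Y_s)\big(\hS(X_s)-\sigma(Y_s)\big)dB_s\\
&+\int_0^t\big(b(Y_s)-b(Z_s)\big)ds+\sqrt2\int_0^t\big(\sigma(Y_s)-\sigma(Z_s)\big)dB_s .
\end{align*}
We bound the first line by~\eqref{eq:LZ}, \eqref{eq:sig} and Doob's inequality, and absorb the second by Gronwall's lemma on $[0,1]$. This gives
\begin{equation}\label{eq:IJ}
\E I_r^2+\E J_r^2\le C\vep^2\nu(\cB_{r+1})\le C\vep^2e^{Cr}\nu(z).
\end{equation}

\emph{Step 3: long excursions.} Let $\rho=\max_{t\le1}|Y_t-z|$. We claim that, for all integers $r\ge0$,
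\begin{equation}\label{eq:excursion}
\PP(V_z,\ \rho>r)\le C\nu(z)\big(e^{-cr^2}+\vep^2e^{Cr}\big).
\end{equation}
For $r\le1$ this follows from~\eqref{eq:visit}. Let $r\ge2$.

Suppose first that $Y$ visits $\cB_1$ and that $\rho>r$. Then there is a subinterval of $[0,1]$ on which $Y$ stays in $\cB_r$ and moves by at least $r-1$. On this subinterval the drift contributes at most $\Lambda+2I_r$. Let $\theta$ be the first hitting time of $\cB_r$ by $Y$, and $M=\sqrt2\int_0^\cdot\hS(X_s)\,dB_s$. Then either $I_r\ge1$, or
\[
\theta\le1\quad\text{and}\quad\sup_{t\le1}|M_{\theta+t}-M_\theta|\ge(r-3-\Lambda)/2 .
\]
The first alternative is controlled by~\eqref{eq:IJ}. As $\hS$ is bounded, the exponential martingale inequality, applied conditionally on the past at time $\theta$, bounds the probability of the second by $Ce^{-cr^2}\PP(\theta\le1)$. By~\eqref{eq:visit} this is at most $Ce^{-cr^2}\nu(z)$, after decreasing $c$.

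Suppose now that $Z$ visits $\cB_1$ and that $\rho>r$. The preceding argument, applied to $Z$, shows that the probability that $Z$ visits both $\cB_1$ and the complement of $\cB_{r-1}$ is at most $Ce^{-cr^2}\nu(z)$. If instead $Z$ stays in $\cB_{r-1}$, then $Y_0\in\cB_{r-1}$ and $|Y_{\theta_r}-z|=r$. Thus $J_r\ge1$, and~\eqref{eq:IJ} applies again. This proves~\eqref{eq:excursion}.

\emph{Step 4: summation.} Let $C_1$ be a constant which can be used in the exponents $e^{Cr}$ of~\eqref{eq:IJ} and~\eqref{eq:excursion}, and let $r_0=\lceil C_1^{-1}\log(1/\vep)\rceil$. We have $\rho>0$ almost surely, and $\Delta(Y^{[0]},Z^{[0]})\le J_{r+1}$ on $\{r<\rho\le r+1\}$. By the Cauchy--Schwarz inequality, the quantity to be estimated is at most
\begin{multline*}
\sum_{r=0}^{r_0-1}(\E J_{r+1}^2)^{1/2}\,\PP(V_z,\rho>r)^{1/2}+\PP(V_z,\rho>r_0)\\
\le C\nu(z)\Big(\vep\sum_{r\ge0}e^{(C_1r-cr^2)/2}+\vep^2\sum_{r=0}^{r_0}e^{C_1r}+e^{-cr_0^2}\Big).
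\end{multline*}
Since $e^{C_1r_0}\le C/\vep$ and $e^{-cr_0^2}\le Ce^{-C_1r_0}\le C\vep$, the right hand side is at most $C\vep\,\nu(z)$.
\end{proof}

We now introduce two weighted distances. On $\T$, let $d_w(y,z)$ be the infimum of $\int_\gamma w\,ds$ over the curves $\gamma$ joining $y$ to $z$. On $\Omega$, let
\[
D(\omega,\omega'):=|\ow(\omega)-\ow(\omega')|+\min\{\ow(\omega),\ow(\omega')\}\,\Delta(\omega,\omega').
\]
We add to $\Omega$ a point $\dagger$ with $\ow(\dagger)=0$ and $\Delta(\omega,\dagger)=1$, so that $D(\omega,\dagger)=\ow(\omega)$.

\begin{lem}\label{lem:cost}
The function $D$ is a metric on $\Omega\cup\{\dagger\}$, and on $\Omega$ it satisfies
\begin{equation}\label{eq:D}
\max\{\ow(\omega),\ow(\omega')\}\,\Delta(\omega,\omega')\le D(\omega,\omega')\le C\max\{\ow(\omega),\ow(\omega')\}\,\Delta(\omega,\omega').
\end{equation}
Moreover, for the processes of Lemma~\ref{lem:local},
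\begin{equation}\label{eq:cost}
\E\big[D(Y^{[0]},Z^{[0]})+d_w(Y_1,Z_1)\big]\le C\ell^k\vep .
\end{equation}
\end{lem}

\begin{proof}
Consider three points with weights $a_1,a_2,a_3$, where $a_1\le a_3$, and with mutual distances $\Delta_{ij}$ and $D_{ij}$. If $a_2\ge a_1$, then $D_{13}\le D_{12}+D_{23}$ follows term by term. If $a_2<a_1$, then
\[
D_{12}+D_{23}\ge(a_3-a_1)+2(a_1-a_2)+a_2\Delta_{13}\ge D_{13},
\]
because $\Delta_{13}\le1$. So $D$ is a metric. The lower bound in~\eqref{eq:D} follows from $\Delta\le1$. The upper bound is clear if $\Delta=1$, and follows from~\eqref{eq:nu} if $\Delta<1$.

Let $\omega,\omega'$ have the same starting point, and let $\mathcal N$ be the set of points at distance at most $1$ from the union of their ranges. We claim that
\begin{equation}\label{eq:tube}
D(\omega,\omega')+d_w(\omega_1,\omega_1')\le C\,\Delta(\omega,\omega')\int_{\mathcal N}w(z)\,dz .
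\end{equation}
By~\eqref{eq:nu}, $\ow(\omega)$ and $\ow(\omega')$ are at most $C\int_{\mathcal N}w$. This proves the bound on $D$, and also the bound on $d_w$ when $\Delta<1$. When $\Delta=1$, choose a maximal family $(z_i)$ of points of the two ranges with mutual distances at least $1$. The open unit balls around these points cover the union of the ranges, which is connected. Hence $\omega_1$ can be joined to $\omega_1'$ by a polygonal line with steps of length at most $2$ whose intermediate vertices are distinct points $z_i$. The open balls of radius $1/2$ around the $z_i$ are disjoint, so $d_w(\omega_1,\omega_1')\le C\sum_iw(z_i)\le C\int_{\mathcal N}w$. This proves~\eqref{eq:tube}.

For $(\omega,\omega')=(Y^{[0]},Z^{[0]})$, the event $\{z\in\mathcal N\}$ is $V_z$. By Lemma~\ref{lem:local}, the left hand side of~\eqref{eq:cost} is thus at most $C\vep\int_\T w\nu\,dz=C\ell^k\vep$.
\end{proof}

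The next three lemmas only concern the effective dynamics. Let $P_t$ be its semigroup and $p_t(y,z)$ its transition density. We write $\|\cdot\|_1$ both for the norm of the complex space $L^1(\nu)$ and for the corresponding operator norm, so that $\|P_t\|_1\le1$. We use the classical Gaussian bounds
\begin{equation}\label{eq:gauss}
c\,\one_{|y-z|\le2\sqrt k}\le p_1(y,z)\le Ce^{-c|y-z|^2},\qquad |\partial_tp_t(y,z)|\le Ct^{-1-k/2}e^{-c|y-z|^2/t}\quad(0<t\le1).
\end{equation}
They hold on $\R^k$ for uniformly elliptic operators with bounded Lipschitz coefficients, see~\cite{Aronson} and~\cite[Chapter IV, \S13]{LSU}, and pass to $\T$ by periodization. For $i\in(\Z/\ell\Z)^k$, let $Q_i=i+(-1,1)^k$, and let $\langle g\rangle_i$ be the mean of $g$ over $Q_i$ with respect to $\nu$.

\begin{lem}\label{lem:osc}
For every complex $g\in L^1(\nu)$,
\begin{equation}\label{eq:jensen}
\sum_i\Big(\int_{Q_i}|g|\,d\nu-\Big|\int_{Q_i}g\,d\nu\Big|\Big)\le C\big(\|g\|_1-\|P_1g\|_1\big),
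\end{equation}
and, for all $y,y'\in\T$,
\begin{equation}\label{eq:osc}
|P_1g(y)-P_1g(y')|\le C\,w(y)\,e^{C|y-y'|}\,\|g-P_1g\|_1 .
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:nu} and~\eqref{eq:gauss}, $p_1(y,z)\ge c\,\nu(z)/\nu(Q_i)$ for $y,z\in Q_i$. Splitting off this part of the kernel, we obtain
\[
P_1|g|(y)-|P_1g(y)|\ge c\big(\langle|g|\rangle_i-|\langle g\rangle_i|\big),\qquad y\in Q_i .
\]
We integrate over $Q_i$ with respect to $\nu$ and sum over $i$. Each point lies in at most $2^k$ cubes, and $\int P_1|g|\,d\nu=\|g\|_1$. This gives~\eqref{eq:jensen}.

Let $\eta=\|g-P_1g\|_1$. Applying~\eqref{eq:jensen} to $g-\langle g\rangle_i$ and keeping only the $i$-th term gives $\int_{Q_i}|g-\langle g\rangle_i|\,d\nu\le C\eta$. Hence
\[
\int_{Q_i}|g-\langle g\rangle_i|\,dz\le Cw(i)\,\eta .
\]
If $i$ and $j$ are nearest neighbours, $Q_i\cap Q_j$ has volume at least $1$, and so $|\langle g\rangle_i-\langle g\rangle_j|\le Cw(i)\eta$. Summing along a shortest lattice path and using~\eqref{eq:nu}, we get, for all $i$ and $j$,
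\[
\int_{Q_j}|g-\langle g\rangle_i|\,dz\le Cw(i)\,e^{C|i-j|}\,\eta .
\]
The upper bound on $p_1$ now gives $|P_1g(y')-\langle g\rangle_i|\le Cw(i)e^{C|y'-i|}\eta$ for every $y'$. Choosing $i$ with $y\in Q_i$ yields~\eqref{eq:osc}.
\end{proof}

The generator of a Markov chain with $n$ states has no eigenvalue within an angle of order $1/n$ of the imaginary axis, except zero~\cite{DD}. Estimate~\eqref{eq:res} below is a resolvent analogue of this fact, in which the $\ell^k$ cubes play the role of the states.

\begin{lem}\label{lem:sum}
We have $\displaystyle\sum_{m\ge0}\|P_{m+1}-P_m\|_1\le C\ell^{2k+1}$.
\end{lem}

\begin{proof}
Set $n=\ell^k$. In the first two steps we prove that, for every $\tau\in\R$ and every smooth complex $g$,
\begin{equation}\label{eq:res}
|\tau|\,\|g\|_1\le Cn\,\|(\ii\tau-\hL)g\|_1 .
\end{equation}
Let $\phi=(\ii\tau-\hL)g$ and $\eta=\|\phi\|_1$. Since $\frac{d}{dt}(e^{-\ii\tau t}P_tg)=-e^{-\ii\tau t}P_t\phi$, we have
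\begin{equation}\label{eq:loss}
\|g\|_1-\|P_tg\|_1\le t\eta .
\end{equation}

\emph{Step 1: high frequencies.} By~\eqref{eq:nu} and~\eqref{eq:gauss}, there is a constant $C_0$ such that $\|\hL P_t\|_1\le C_0/t$ for $t\le1$. The identity $\ii\tau P_tg=\hL P_tg+P_t\phi$ and~\eqref{eq:loss} give
\[
|\tau|\big(\|g\|_1-t\eta\big)\le\frac{C_0}t\|g\|_1+\eta .
\]
If $|\tau|\ge2C_0$, the choice $t=2C_0/|\tau|$ proves~\eqref{eq:res}.

\emph{Step 2: low frequencies.} Let $|\tau|\le2C_0$. Write $g=|g|u$ with $|u|=1$, and choose unit complex numbers $\zeta_i$ such that $\overline{\zeta_i}\int_{Q_i}g\,d\nu\ge0$. The $i$-th term on the left of~\eqref{eq:jensen} equals
\[
\eta_i:=\frac12\int_{Q_i}|g|\,|u-\zeta_i|^2\,d\nu .
\]
By~\eqref{eq:jensen} and~\eqref{eq:loss}, $\sum_i\eta_i\le C\eta$. With $m_{ij}:=\int_{Q_i\cap Q_j}|g|\,d\nu$, we also have
\begin{equation}\label{eq:mij}
m_{ij}\,|\zeta_i-\zeta_j|^2\le4(\eta_i+\eta_j).
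\end{equation}

Let $(\pi_i)$ be a smooth partition of unity, with $\pi_i\ge0$ compactly supported in $Q_i$ and with first and second derivatives bounded by $C$. Given a unit complex number $e$, let $s_i=\pm1$ be the sign of $\re(\bar e\zeta_i)$, and set $\chi=\sum_is_i\pi_i$. The adjoint of $\hL$ in $L^2(\nu)$ is
\[
\hL^\star=\sigma^2:\nabla^2+\big(2\operatorname{div}\sigma^2+2\sigma^2\nabla\log\nu-b\big)\cdot\nabla .
\]
Hence $|\hL^\star\chi|\le C$. Moreover, $\chi$ is locally constant outside the sets $Q_i\cap Q_j$ with $s_i\ne s_j$. Testing the equation $\ii\tau g=\phi+\hL g$ against $\chi$ thus gives
\begin{equation}\label{eq:upper}
|\tau|\,\Big|\int\chi g\,d\nu\Big|\le\eta+C\sum_{i,j}\one_{s_i\ne s_j}\,m_{ij}.
\end{equation}
On the other hand, $\sum_i\int\pi_i|g||u-\zeta_i|\,d\nu\le(2\|g\|_1\sum_i\eta_i)^{1/2}\le\frac14\|g\|_1+C\eta$, and therefore
\begin{equation}\label{eq:lower}
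\Big|\int\chi g\,d\nu\Big|\ge\re\Big(\bar e\int\chi g\,d\nu\Big)\ge\sum_i|\re(\bar e\zeta_i)|\int\pi_i|g|\,d\nu-\frac14\|g\|_1-C\eta .
\end{equation}

We now draw $e$ uniformly on the unit circle. Let $\mathcal G$ be the event that $|\re(\bar e\zeta_i)|\ge1/(10n)$ for all $i$. Since $\PP(|\re e|<x)\le x$, its complement has probability at most $1/10$. Thus
\[
\E\big[\one_{\mathcal G}|\re(\bar e\zeta_i)|\big]\ge\frac2\pi-\frac1{10}>\frac12 .
\]
The probability that $s_i\ne s_j$ is at most $|\zeta_i-\zeta_j|/2$. On $\mathcal G$, this can happen only if $|\zeta_i-\zeta_j|\ge1/(5n)$. By~\eqref{eq:mij},
\[
\PP(\mathcal G,\ s_i\ne s_j)\,m_{ij}\le10\,n\,(\eta_i+\eta_j).
\]
We multiply~\eqref{eq:upper} and~\eqref{eq:lower} by $\one_{\mathcal G}$ and take expectations. As each cube meets at most $3^k$ cubes, we obtain $|\tau|(\frac14\|g\|_1-C\eta)\le Cn\eta$. Since $|\tau|\le2C_0$, this proves~\eqref{eq:res}.

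\emph{Step 3: decay in $1/t$.} Smooth functions form a core for $\hL$ in $L^1(\nu)$, so~\eqref{eq:res} holds on the whole domain. Let $M=Cn\ge1$ be the constant in~\eqref{eq:res}. For $\re\zeta>0$ the resolvent $(\zeta-\hL)^{-1}$ exists and has norm at most $1/\re\zeta$. By~\eqref{eq:res}, it stays bounded as $\zeta\to\ii\tau\ne0$. Hence $\ii\tau$ belongs to the resolvent set, and $\|(\ii\tau-\hL)^{-1}\|_1\le M/|\tau|$. Using a Neumann series when $|\re\zeta|\le|\im\zeta|/(2M)$, we find
\[
\|\zeta(\zeta-\hL)^{-1}\|_1\le3M\qquad\text{whenever }\zeta\ne0\text{ and }\re\zeta\ge-\frac{|\im\zeta|}{2M}.
\]
The Cauchy formula for analytic semigroups~\cite[Section 2.5]{Pazy} reads $\hL P_t=\frac1{2\pi\ii}\int e^{t\zeta}\zeta(\zeta-\hL)^{-1}d\zeta$, where we integrate along the boundary $\zeta=\ii\tau-|\tau|/(2M)$ of this region. It follows that
\[
\|\hL P_t\|_1\le CM\int_\R e^{-t|\tau|/(2M)}d\tau\le\frac{C\ell^{2k}}t .
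\]
Integrating over $t\in[m,m+1]$ gives
\begin{equation}\label{eq:ritt}
\|P_{m+1}-P_m\|_1\le\frac{C\ell^{2k}}m,\qquad m\ge1 .
\end{equation}

\emph{Step 4: the tail of the sum.} Let $m_0=\lceil\sqrt k\,\ell\rceil$. Chaining the lower bound in~\eqref{eq:gauss}, and using $\nu\le C$, we get $p_{m_0}(y,z)\ge a\,\nu(z)$ for all $y,z$, with $a=e^{-C\ell}$. Thus $P_{m_0}$ contracts the norm of functions of zero mean by a factor $1-a$, and
\[
\|P_{m+1}-P_m\|_1\le2(1-a)^{\lfloor m/m_0\rfloor}.
\]
Let $m_1=\lceil m_0^2/a^2\rceil$. The terms with $m\ge m_1$ add up to at most $2(m_0/a)e^{1-m_0/a}\le2$. By~\eqref{eq:ritt}, the other terms add up to at most $C\ell^{2k}(1+\log m_1)\le C\ell^{2k+1}$.
\end{proof}

We equip $\Omega^N$ with the sum of the distances $D$ of the $N$ components. We write $\E_y$ for the expectation when the effective dynamics starts at $y$.

\begin{lem}[Dependence on the starting point]\label{lem:sens}
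Let $N\ge1$, let $\Psi:\Omega^N\to\R$ be $1$-Lipschitz, and set $u(y)=\E_y\Psi(Z^{[0]},\dots,Z^{[N-1]})$. Then, with a constant independent of $N$,
\[
|u(y)-u(y')|\le C\ell^{3k+1}\,d_w(y,y').
\]
\end{lem}

\begin{proof}
We extend $\Psi$ to a $1$-Lipschitz function on $(\Omega\cup\{\dagger\})^N$. We will use that the maximal displacement on $[0,1]$ of an It\^o process with bounded coefficients has Gaussian tails.

\emph{Step 1: oscillation.} For $0\le m<N$, let
\[
\Psi_m(\omega^m,\dots,\omega^{N-1})=\Psi(\dagger,\dots,\dagger,\omega^m,\omega^{m+1},\dots,\omega^{N-1})-\Psi(\dagger,\dots,\dagger,\dagger,\omega^{m+1},\dots,\omega^{N-1}),
\]
and $\psi_m(z)=\E_z\Psi_m(Z^{[0]},\dots,Z^{[N-1-m]})$. By the Markov property,
\[
u=\Psi(\dagger,\dots,\dagger)+\sum_{m=0}^{N-1}P_m\psi_m .
\]
Since $|\Psi_m|\le\ow(\omega^m)$, we have $|\psi_m(z)|\le\E_z\ow(Z^{[0]})\le Cw(z)$, and hence $\|\psi_m\|_1\le C\ell^k$. We use the pointwise bound for $m=0$. For $m\ge1$ we apply~\eqref{eq:osc} to $g=P_{m-1}\psi_m$, which satisfies $\|g-P_1g\|_1\le C\ell^k\|P_m-P_{m-1}\|_1$. Lemma~\ref{lem:sum} then gives
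\begin{equation}\label{eq:u-osc}
|u(y)-u(y')|\le C\ell^{3k+1}\,w(y)\,e^{C|y-y'|}.
\end{equation}

\emph{Step 2: Lipschitz bound.} It is enough to show that $|u(y)-u(y')|\le C\ell^{3k+1}w(y)\,h$ when $h:=|y-y'|\le1/2$, and then to sum along curves. We use a coupling by change of measure, an idea taken from~\cite{ATW}. Let
\[
\Phi(\omega,z)=\E_z\Psi(\omega,Z^{[0]},\dots,Z^{[N-2]}),\qquad \Phi_0(\omega)=\Phi(\omega,\omega_1)-\Phi(\dagger,y).
\]
Then $u(y')-u(y)=\E_{y'}\Phi_0(Z^{[0]})-\E_y\Phi_0(Z^{[0]})$. The function $\Phi$ is $1$-Lipschitz in $\omega$, and it satisfies~\eqref{eq:u-osc} in $z$. Therefore
\begin{equation}\label{eq:Phi}
|\Phi_0(\omega)|\le C\ell^{3k+1}w(y)\,e^{C\max_t|\omega_t-y|},\qquad |\Phi_0(\omega)-\Phi_0(\omega')|\le D(\omega,\omega')\ \text{ if }\omega_1=\omega_1' .
\end{equation}

We work in $\R^k$ on the time interval $[0,1]$. Let $Z$ solve~\eqref{eq:Z} from $y$, and let $Z'$ start at $y'$ and solve
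\[
dZ_t'=b(Z_t')\,dt+\sqrt2\,\sigma(Z_t')\,dB_t-H_t\one_{t<\theta}\,dt,\qquad H_t=\frac{Z_t'-Z_t}{1-t},\qquad\theta=1\wedge\inf\{t<1:|H_t|\ge1\}.
\]
The additional drift is bounded by $1$, so $Z'$ is defined up to time $1$. For $t<\theta$,
\[
dH_t=\frac{b(Z_t')-b(Z_t)}{1-t}\,dt+\sqrt2\,\frac{\sigma(Z_t')-\sigma(Z_t)}{1-t}\,dB_t ,
\]
and both coefficients are bounded by $C|H_t|$. Thus $H^*=\sup_{t<\theta}|H_t|$ satisfies $\E(H^*)^4\le Ch^4$. In particular $\PP(\theta<1)\le Ch^2$. On $\{\theta=1\}$ we have $Z_1'=Z_1$ and $\Delta(Z,Z')\le H^*$.

Let $G$ solve $dG_t=2^{-1/2}\one_{t<\theta}\,G_t\,(\sigma(Z_t')^{-1}H_t)\cdot dB_t$ with $G_0=1$. By Girsanov's theorem, under the measure $G_1\,d\PP$ the process $Z'$ is the effective dynamics started at $y'$. Moreover $\E\sup_tG_t^4\le C$, so It\^o's isometry and the Cauchy--Schwarz inequality give $\E(G_1-1)^2\le Ch^2$. Now
\[
u(y')-u(y)=\E\big[(G_1-1)\Phi_0(Z')\big]+\E\big[\one_{\theta<1}(\Phi_0(Z')-\Phi_0(Z))\big]+\E\big[\one_{\theta=1}(\Phi_0(Z')-\Phi_0(Z))\big].
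\]
By the Cauchy--Schwarz inequality and the first bound in~\eqref{eq:Phi}, the first two terms are at most $C\ell^{3k+1}w(y)h$ in absolute value. By the second bound in~\eqref{eq:Phi} and by~\eqref{eq:D}, the third is at most $C\,\E[\max\{\ow(Z),\ow(Z')\}H^*]\le Cw(y)h$.
\end{proof}

We can now put these estimates together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_0\sim\mu$, let $(\mathcal F_t)$ be the filtration generated by $X_0$ and $W$, and let $\Psi$ be $1$-Lipschitz on $\Omega^N$. For $0\le j\le N$, set
\[
U_j(\omega^0,\dots,\omega^{j-1};y)=\E_y\Psi(\omega^0,\dots,\omega^{j-1},Z^{[0]},\dots,Z^{[N-1-j]}).
\]
Thus $U_N=\Psi$, and $\E U_0(Y_0)$ is the mean of $\Psi$ under the stationary effective dynamics. Fix $j<N$. Let $\widetilde Z\in\Omega$ be the solution of~\eqref{eq:Z} which starts at $Y_j$ and is driven by $(B_{j+t}-B_j)_{t\le1}$. This Brownian motion is independent of $\mathcal F_j$, so
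\[
U_j(Y^{[0]},\dots,Y^{[j-1]};Y_j)=\E\big[U_{j+1}(Y^{[0]},\dots,Y^{[j-1]},\widetilde Z;\widetilde Z_1)\,\big|\,\mathcal F_j\big].
\]
The function $U_{j+1}$ is $1$-Lipschitz in its last block, and Lemma~\ref{lem:sens} controls its dependence on $y$, uniformly in the blocks. Therefore
\begin{multline*}
\big|\E U_{j+1}(Y^{[0]},\dots,Y^{[j]};Y_{j+1})-\E U_j(Y^{[0]},\dots,Y^{[j-1]};Y_j)\big|\\
\le\E\big[D(Y^{[j]},\widetilde Z)+C\ell^{3k+1}d_w(Y_{j+1},\widetilde Z_1)\big]\le C\ell^{4k+1}\vep,
\end{multline*}
where the last inequality follows from stationarity and~\eqref{eq:cost}. Summing over $j$, we see that the means of $\Psi$ under the two stationary processes differ by at most $CN\ell^{4k+1}\vep$.

By~\eqref{eq:D}, $(\Omega,D)$ is a bounded complete separable metric space, with the topology of uniform convergence. The Kantorovich--Rubinstein theorem therefore gives a coupling of the first $N$ blocks such that
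\begin{equation}\label{eq:cesaro}
\frac1N\sum_{j=0}^{N-1}\E\,D(Y^{[j]},Z^{[j]})\le C\ell^{4k+1}\vep .
\end{equation}
Using the conditional laws of $(X_t)_{t\in\R}$ and $(Z_t)_{t\in\R}$ given these blocks, we extend it to a coupling of the two-sided stationary diffusions. Let $\PP_N$ be the average of the shifts of this coupling by $0,1,\dots,N-1$.

The measures $\PP_N$ all have the same two marginals. Hence they are tight for locally uniform convergence of paths, and any limit point has the same marginals. The total variation distance between $\PP_N$ and its unit shift is at most $2/N$, so any limit point is invariant under integer shifts. Since $D$ is bounded and continuous, \eqref{eq:cesaro} shows that $\E D(Y^{[0]},Z^{[0]})\le C\ell^{4k+1}\vep$ in the limit. With~\eqref{eq:D}, this is~\eqref{eq:main}.

Finally, \eqref{eq:nu} gives $w\ge c$ everywhere and $w\ge c/\nu(\cB(z,1))$ on $\cB(z,1)$. As $Y_t$ and $Z_t$ have law $\nu$, the remaining assertions follow from~\eqref{eq:main}.
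\end{proof}

\section{Scalar coordinate and identity diffusion matrix}\label{sec:scalar}

On the real line the effective flow preserves order. This makes the synchronous coupling sufficient, and replaces Lemmas~\ref{lem:osc}--\ref{lem:sens} by an explicit computation.

\subsection{Setup of the system}

We take the setting of~\cite[Section 2]{LLS}: the state space is $\R^d$, $\Sigma=\Id$ and $\xi(x)=x^1$. Then $\lambda=0$, $\sigma=1$ and $B=W^1$.

\begin{assume}\label{ass:C}
In this section we assume the following.
\begin{enumerate}[topsep=0pt,label=(C\arabic*)]
\item The drift $F$ is smooth, and~\eqref{eq:X} has a unique global strong solution and an invariant probability measure $\mu$ with a density. Moreover $F\in L^2(\mu)$.
\item The Poincar\'e inequality~\eqref{eq:PI} holds, and $\vep=\kappa/\alpha\le1$, with $\kappa$ as in~\eqref{eq:kappa}.
\item The effective drift is smooth with $|b|+|b'|\le\Lambda$, and $\nu$ has a finite variance $\Var\nu$.
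\end{enumerate}
\end{assume}

By~\eqref{eq:residual}, $\nu'-b\nu$ is constant. As $\nu$ and $b\nu$ are integrable, this constant is zero. Thus $(\log\nu)'=b$, and~\eqref{eq:nu} holds.

\subsection{Main result}

\begin{thm}\label{thm:scalar}
Under Assumption~\ref{ass:C}, let $X_0\sim\mu$ and let $Z$ solve $dZ_t=b(Z_t)\,dt+\sqrt2\,dW^1_t$ with $Z_0=X_0^1$. Then
\[
\sup_{t\ge0}\ \E\Big[\sup_{s\in[t,t+1]}|X_s^1-Z_s|\Big]\le C\,(1+\Var\nu)\,\frac\kappa\alpha,
\]
where $C$ depends only on $\Lambda$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:scalar}}

\begin{proof}[\unskip\nopunct]
\emph{Step 1: the local error.} The proof of~\eqref{eq:H-1} is unchanged. On $\R^d$, we deduce~\eqref{eq:LZ} from it by the general form of the Lyons--Zhang inequality, see~\cite[Section 2.5]{KLO} and~\cite[Lemma 2.9]{LLS}: if $\phi\in L^2(\mu)$ and $|\int\phi v\,d\mu|\le a\,\cE(v)^{1/2}$ for all $v\in H^1(\mu)$, then $\E\sup_{t\le1}|\int_0^t\phi(X_s)\,ds|^2$ is at most a universal constant times $a^2$. The proof of Lemma~\ref{lem:local} does not otherwise use compactness, so that lemma holds here.

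For $h\in[0,1]$, let $a_h(z)$ be the probability that $z$ lies between $Y_h$ and $Z_h$. Since $Y_0=Z_0$, any such point has been visited by $Y$ or by $Z$. Lemma~\ref{lem:local} thus gives
\begin{equation}\label{eq:between}
\int_i^{i+1}a_h(z)\,dz\le C\vep\,\nu(i),\qquad i\in\Z .
\end{equation}

\emph{Step 2: the effective flow.} Let $\varphi_{s,t}$ be the stochastic flow of the effective dynamics. It is increasing, and $v_t(z):=\E\varphi_{0,t}(z)$ has derivative
\[
\gamma_t(z):=v_t'(z)=\E\exp\Big(\int_0^tb'(\varphi_{0,s}(z))\,ds\Big)\in(0,e^{\Lambda t}].
\]
We have $\nu\,\partial_tv_t=(\nu v_t')'$ and $|\partial_tv_t|\le\Lambda$, and $\nu$ tends to zero at infinity. Let $m$ be the mean of $\nu$. Integrating over $[0,T]\times[z,\infty)$ gives
\[
\nu(z)\int_0^T\gamma_t(z)\,dt=\int_z^\infty\big(y-v_T(y)\big)\nu(y)\,dy\le\int_z^\infty(y-m)\,\nu(y)\,dy=:\Theta(z).
\]
The inequality holds because $v_T$ is increasing and has mean $m$ under $\nu$. Since $\gamma_j\le e^\Lambda\gamma_t$ for $t\in[j,j+1]$, we conclude that
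\begin{equation}\label{eq:gamma}
\sum_{j\ge0}\gamma_j\le e^\Lambda\,\Theta/\nu .
\end{equation}
The function $\Theta$ is unimodal, its integral is $\Var\nu$, and its maximum is at most $(\Var\nu)^{1/2}$. Hence
\begin{equation}\label{eq:Theta}
\sum_{i\in\Z}\max_{[i,i+1]}\Theta\le C(1+\Var\nu).
\end{equation}

\emph{Step 3: telescoping.} Fix $t\ge0$. Let $N=\lfloor t\rfloor$, $t_j=t-j$ for $0\le j\le N$, and $t_{N+1}=0$. Then
\[
Y_t-Z_t=\sum_{j=0}^N\Big(\varphi_{t_j,t}(Y_{t_j})-\varphi_{t_j,t}\big(\varphi_{t_{j+1},t_j}(Y_{t_{j+1}})\big)\Big).
\]
In the $j$-th term, the pair of arguments is independent of the increasing map $\varphi_{t_j,t}$. It has the law of $(Y_h,Z_h)$ with $h=t_j-t_{j+1}$. The expected absolute value of this term is therefore $\int\gamma_ja_h\,dz$. By~\eqref{eq:between}, \eqref{eq:gamma} and~\eqref{eq:Theta},
\[
\E|Y_t-Z_t|\le e^\Lambda\int_\R\frac\Theta\nu\,(a_1+a_{t-N})\,dz\le C(1+\Var\nu)\,\vep .
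\]
Finally, Gronwall's lemma on $[t,t+1]$ gives
\[
\sup_{s\in[t,t+1]}|Y_s-Z_s|\le e^\Lambda\Big(|Y_t-Z_t|+\sup_{s\in[t,t+1]}\Big|\int_t^sf(X_r)\,dr\Big|\Big),
\]
and we conclude by~\eqref{eq:LZ} with $\varphi=1$.
\end{proof}

\section{Transition rates and exit times}\label{sec:rates}

Hitting times are not continuous functions of the path, so they are not directly controlled by Theorem~\ref{thm:main}. We treat them by an energy estimate.

\subsection{Setup of the system}

We return to Assumption~\ref{ass:A}. Let $\sigma_0>0$ be such that $\sigma\ge\sigma_0\Id$, and set $\widehat\cE(\varphi):=\int|\sigma\nabla\varphi|^2d\nu=\cE(\varphi\circ\xi)$.

Let $O\subset\T$ be an open set with a smooth nonempty boundary. Let $T_O$ be the exit time of $Y$ from $O$ when $X_0\sim\mu(\cdot\,|\,\xi\in O)$, and let $\widehat T_O$ be the exit time of $Z$ from $O$ when $Z_0\sim\nu(\cdot\,|\,O)$.

To define transition rates, suppose in addition that $\T\setminus O$ is the union of two disjoint nonempty closed sets $S_0$ and $S_1$. Let $q(x)$ be the probability that $Y$ reaches $S_1$ before $S_0$ when $X_0=x$. Let $\widehat q(z)$ be the same probability for $Z$ started at $z$. We set
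\[
\cR:=\cE(q),\qquad\widehat\cR:=\widehat\cE(\widehat q).
\]
These are the reaction rates of transition path theory, that is, the long-run numbers of transitions from $S_0$ to $S_1$ per unit time. See~\cite{LN} for this identification for non-reversible diffusions.

\subsection{Main result}

\begin{thm}\label{thm:rates}
Suppose that~\ref{A1}--\ref{A2} hold.
\begin{enumerate}[topsep=0pt,label=(\roman*)]
\item If $\lambda=0$, then, with $\vep_0:=\kappa/(\sigma_0\alpha)$,
\[
\Big|\Big(\frac{\cR}{\widehat\cR}\Big)^{1/2}-1\Big|\le\vep_0,\qquad
\Big|\Big(\frac{\E T_O}{\E\widehat T_O}\Big)^{1/2}-1\Big|\le\vep_0,\qquad
\sup_{t\ge0}\big|\PP(T_O>t)-\PP(\widehat T_O>t)\big|\le\frac{\vep_0}2 .
\]
\item Let $\lambda$ be arbitrary and let~\ref{B1} hold. Suppose that, in each ball $\cB(z,1/\Lambda)$ with $z\in\partial O$ and in suitable orthonormal coordinates, $O$ is the region above the graph of a function of $C^2$ norm at most $\Lambda$. Then, with $C=C(k,\Lambda)$,
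\[
\Big|\Big(\frac{\cR}{\widehat\cR}\Big)^{1/2}-1\Big|\le C\,\frac{\kappa+\lambda}\alpha .
\]
The same bound holds for the ratio $\E T_O/\E\widehat T_O$, provided that $\E\widehat T_O\ge1$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:rates}}

\begin{proof}[\unskip\nopunct]
Norms of functions of $z$ are taken in $L^2(O,\nu)$, and norms of functions of $x$ in $L^2(\mu)$.

\emph{Step 1: rates and mean exit times when $\lambda=0$.} Let $(u,\widehat u)$ be either the pair $(q,\widehat q)$, or the pair of mean exit times from $O$ as functions of the starting point. Then $-Lu=\phi$ in $\xi^{-1}(O)$ and $-\hL\widehat u=\phi$ in $O$, with $\phi=0$ in the first case and $\phi=1$ in the second. In the second case, integration by parts gives $\cE(u)=\nu(O)\,\E T_O$ and $\widehat\cE(\widehat u)=\nu(O)\,\E\widehat T_O$.

The difference $e=u-\widehat u\circ\xi$ is smooth up to the boundary of $\xi^{-1}(O)$ and vanishes outside this set. We multiply~\eqref{eq:residual}, with $\varphi=\widehat u$, by $e$ and integrate. This gives
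\begin{equation}\label{eq:energy}
\cE(e)=\int_{\xi^{-1}(O)}\Big(f\cdot\nabla\widehat u(\xi)+\big(\hS^2-\sigma^2(\xi)\big):\nabla^2\widehat u(\xi)\Big)\,e\,d\mu .
\end{equation}
If $\lambda=0$, the second term vanishes, and~\eqref{eq:H-1} gives $\cE(e)^{1/2}\le\frac\kappa\alpha\|\nabla\widehat u\|\le\vep_0\,\widehat\cE(\widehat u)^{1/2}$. The first two estimates of (i) now follow from the triangle inequality
\begin{equation}\label{eq:triangle}
\big|\cE(u)^{1/2}-\widehat\cE(\widehat u)^{1/2}\big|\le\cE(e)^{1/2}.
\end{equation}

\emph{Step 2: the law of the exit time when $\lambda=0$.} Let $u_t(x)$ and $\widehat u_t(z)$ be the probabilities of staying in $O$ up to time $t$. They solve the backward Kolmogorov equations with zero boundary values, and $e_t=u_t-\widehat u_t\circ\xi$ tends to zero in $L^2(\mu)$ as $t\to0$. As in Step 1, for $t>0$,
\[
\frac12\frac d{dt}\|e_t\|^2+\cE(e_t)\le\vep_0\,\widehat\cE(\widehat u_t)^{1/2}\cE(e_t)^{1/2}\le\cE(e_t)+\frac{\vep_0^2}4\,\widehat\cE(\widehat u_t).
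\]
Since $\frac d{dt}\|\widehat u_t\|^2=-2\widehat\cE(\widehat u_t)$, we have $\int_0^\infty\widehat\cE(\widehat u_t)\,dt\le\nu(O)/2$. Hence $\|e_t\|^2\le\vep_0^2\,\nu(O)/4$ for all $t$. The difference of the two survival probabilities is $\nu(O)^{-1}\int e_t\,d\mu$, and the Cauchy--Schwarz inequality completes the proof of (i).

\emph{Step 3: general $\lambda$.} We have $\Gamma(\hS^2)\le4\Lambda^2\Gamma(\hS)$. The proof of~\eqref{eq:H-1} therefore also applies to the second term of~\eqref{eq:energy}, and yields
\[
\cE(e)^{1/2}\le\frac\kappa\alpha\|\nabla\widehat u\|+\frac{2\Lambda\lambda}\alpha\|\nabla^2\widehat u\| .
\]
Cover $\overline O$ by interior and boundary balls $\cB$ with radii between $c$ and $1/\Lambda$, such that suitable concentric enlargements $\cB'$ have bounded overlap. The function $\widehat u$ is locally constant on $\partial O$. After subtracting a constant, the local $H^2$ estimates~\cite[Sections 8.3 and 8.4]{GT} and the Poincar\'e inequality give
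\[
\int_{O\cap\cB}|\nabla^2\widehat u|^2\,dz\le C\int_{O\cap\cB'}\big(|\nabla\widehat u|^2+\phi^2\big)\,dz .
\]
By~\eqref{eq:nu}, $\nu$ is comparable to a constant on each $\cB'$. We may thus insert the weight $\nu$ and sum, which gives $\|\nabla^2\widehat u\|^2\le C(\widehat\cE(\widehat u)+\|\phi\|^2)$. For the rate, $\phi=0$. For the exit time, $\|\phi\|^2=\nu(O)\le\widehat\cE(\widehat u)$, because $\E\widehat T_O\ge1$. In both cases $\cE(e)^{1/2}\le C\alpha^{-1}(\kappa+\lambda)\,\widehat\cE(\widehat u)^{1/2}$, and (ii) follows from~\eqref{eq:triangle}.
\end{proof}

\begin{rem}
If~\eqref{eq:X} is reversible, then $\widehat\cR=\cR+\cE(q-\widehat q\circ\xi)$, see~\cite{ZHS}. The error is then quadratic: in case (i), $(1-\vep_0^2)\widehat\cR\le\cR\le\widehat\cR$.
\end{rem}

\begin{rem}[The supremum in~\eqref{eq:kappa} cannot be replaced by an average]\label{rem:necessary}
On $(\R/\ell\Z)\times(\R/\Z)$, take $\xi(z,y)=z$, $A=\Id$ and $F=-\nabla V$, with $V(z,y)=U(z)+\phi(y-\vartheta(z))$ and $\phi$ smooth and not constant. Let $U$ be $\ell/2$-periodic, with two wells of depth of order $\ell$. We take $U$ equal to its maximum on two unit intervals, with slope $\pm1$ elsewhere, the corners being smoothed at unit scale. Let $\vartheta$ be a fixed nonzero bump function on each of the two flat tops, and zero elsewhere. Then $\nu\propto e^{-U}$, $\lambda=0$, and $\alpha$ does not depend on $\ell$. The averaged constant $\int\Gamma(L\xi)\,d\mu$ used in~\cite{LLO,LLS} is exponentially small in $\ell$.

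Let $S_0$ and $S_1$ be unit intervals at the bottoms of the wells. On each component of $O$, $\widehat q\,'$ is a constant multiple of $1/\nu$, so the flat tops carry a fixed fraction of $\widehat\cR$. Put $v=\vartheta'(z)\,\widehat q\,'(z)\,\phi'(y-\vartheta(z))$. Since $\int\phi'e^{-\phi}=0$ and $\int\phi''e^{-\phi}=\int(\phi')^2e^{-\phi}>0$, expanding the square gives
\[
\cE(\widehat q\circ\xi+tv)\le(1-c_1t+c_2t^2)\,\widehat\cR\qquad(t\ge0),
\]
with $c_1,c_2>0$ independent of $\ell$. By the Dirichlet principle, $\cR\le(1-c_1^2/(4c_2))\,\widehat\cR$. The relative error on the rate thus stays bounded away from zero, although the pathwise error on any fixed time interval is exponentially small.
\end{rem}

\end{document}
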